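\documentclass[pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}
{\par\noindent\textit{Proof.}\ }
{\hfill$\square$\par}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Kempe-Invariant Ordering of Three-Qubit Pairwise Entanglement
under Arbitrary Covariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Among pure three-qubit states with given pairwise concurrences and
three-tangle, a smaller Kempe invariant is known to protect pairwise
concurrence against identical, independent depolarization. We prove this
ordering for every three-qubit channel that commutes with local unitaries,
allowing unequal strengths and arbitrary correlations between the errors. For
an entangled pair it is strict exactly when both qubits are noisy. Negativity is
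ordered too, strictly even without noise. Conversely, independent nonunitary
channels that leave some entanglement obey the ordering only if they are
depolarizing up to unitaries. Bell nonlocality behaves differently: the CHSH
values of all three pairs increase with the Kempe invariant up to an explicit
common turning point and decrease beyond it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A generic pure three-qubit state has five continuous invariants under local
unitaries (LU) \cite{Sudbery2001}. Four can be taken to be the pairwise
concurrences \cite{Wootters1998} and the three-tangle \cite{CKW2000}. The fifth
is the Kempe invariant $\kappa$ \cite{Kempe1999,Osterloh2010}, whose range at
given values of the other four is known exactly \cite{SongCompatibility}.

Several works have connected this extra parameter with physical properties.
Zhang, Jiang, and Liang found that the tangles alone do not fix the initial
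rate of disentanglement under depolarization \cite{Zhang2013}. Cheng and Hall
showed that the three pair-correlation tensors have a common anisotropy
\cite{ChengHall2017}. The closest result to ours is that of Song, Zong, and
Yang \cite{SongOrdering}: if the three qubits are depolarized independently and
equally, each pairwise concurrence is nonincreasing in $\kappa$. They asked
whether this remains true for unequal strengths, for other noise models, and
for Bell nonlocality or steering. Shin \textit{et al.} later proved that the
standard teleportation fidelity of each pair decreases with $\kappa$
\cite{Shin2026}.

Here we prove the concurrence ordering for all LU-covariant channels, that is,
for all noise that singles out no local basis (Theorem~\ref{thm:main}). This
enlarges the one-parameter family of Ref.~\cite{SongOrdering} to a
seven-parameter family and settles the question of unequal strengths. The
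larger family also yields an ordering of negativities. We then show that for
independent noise covariance is necessary, apart from degenerate cases
(Theorem~\ref{thm:converse}), and determine how the Clauser-Horne-Shimony-Holt
(CHSH) value depends on $\kappa$ (Theorem~\ref{thm:chsh}).

As in Ref.~\cite{SongOrdering}, we differentiate polynomial equations for the
concurrence with respect to $\kappa$. We use the Lorentz singular values of
Verstraete, Dehaene, and De Moor \cite{VDD2001,VDD2002}, for which covariant
noise is a rank-two perturbation. The main step is to show that the
concurrence of assistance of an entangled noisy pair \emph{increases} with
$\kappa$, and that this forces its concurrence to decrease.

\section{Kempe fibers of pure three-qubit states}
\label{sec:fibers}

Write $\bm E=(a,b,c,t)$, where $a=C_{AB}$, $b=C_{AC}$, $c=C_{BC}$, and $t$ is
the three-tangle. Let $\bm r_i$ be the Bloch vectors and $T^{ij}$ the
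correlation tensors. For $\{i,j,k\}=\{A,B,C\}$, put $R_i=|\bm r_i|^2$. Then
\cite{CKW2000}
\begin{equation}
\tau_i\equiv1-R_i=C_{ij}^2+C_{ik}^2+t.
\end{equation}
The Kempe invariant
$\kappa=3\Tr[(\rho_i\otimes\rho_j)\rho_{ij}]-\Tr\rho_i^3-\Tr\rho_j^3$
is the same for all pairs, and \cite{Sudbery2001,SongOrdering}
\begin{equation}
\begin{gathered}
U\equiv\frac{4\kappa-1}{3}=\bm r_i^TT^{ij}\bm r_j,\qquad
\det T^{ij}=U-R_k,\\
\|T^{ij}\|_F^2=1+2R_k-R_i-R_j.
\end{gathered}
\label{eq:static}
\end{equation}

Set $\nu=U-1+a^2+b^2+c^2+t$ and $Q=[(a^2+t)(b^2+t)(c^2+t)]^{1/2}$. By Theorem~1
of Ref.~\cite{SongCompatibility}, every pure state satisfies
\begin{equation}
\max\{-abc,\,Q-t\}\le\nu\le abc,
\label{eq:fiber}
\end{equation}
and for $\bm E\in(0,1]^4$ every $\nu$ in this interval is attained. Following
Ref.~\cite{SongOrdering}, we call the interval the Kempe fiber. It has positive
length only if $abct>0$, so we assume this when comparing states on a fiber.
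Appendix~\ref{app:reduction} deduces from Eq.~\eqref{eq:fiber} that
\begin{equation}
|\det T^{ij}|\le C_{ij}^2+t.
\label{eq:detbound}
\end{equation}

It suffices to treat the pair $AB$. We abbreviate $\rho=\rho_{AB}$,
$T=T^{AB}$, and $d=\det T=U-R_C$. Derivatives with respect to $U$ are taken at
fixed $\bm E$ and fixed channel.

\section{Covariant noise and the Lorentz spectrum}
\label{sec:channel}

A three-qubit channel $\mathcal N$ is \emph{LU covariant} if it commutes with
conjugation by every $V_A\otimes V_B\otimes V_C$. Pauli strings with different
supports span inequivalent irreducible representations of $SU(2)^3$. By
Schur's lemma, $\mathcal N$ multiplies each string by a real number $\eta_X$
that depends only on its support $X$, with $\eta_\emptyset=1$. Equivalently,
$\mathcal N$ is a Pauli channel in which the probability of an error depends
only on the set of qubits that it hits.

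On the pair $AB$, with $\eta\equiv\eta_{AB}$, the channel acts as
\begin{equation}
\bm r_A\mapsto\eta_A\bm r_A,\qquad
\bm r_B\mapsto\eta_B\bm r_B,\qquad
T\mapsto\eta T.
\end{equation}
These are the bipartite depolarizing channels of Lami and Huber
\cite{LamiHuber2016}. Independent noise is the case $\eta=\eta_A\eta_B$, and
global white noise is the case $\eta=\eta_A=\eta_B$. Within the pair, an error
hits only $A$, only $B$, or both with respective probabilities
\begin{equation}
\begin{gathered}
\tfrac3{16}(1-\eta_A+3\eta_B-3\eta),\\
\tfrac3{16}(1+3\eta_A-\eta_B-3\eta),\\
\tfrac9{16}(1-\eta_A-\eta_B+\eta).
\end{gathered}
\label{eq:probabilities}
\end{equation}
We call the noise \emph{two-sided} if $\eta_A<1$ and $\eta_B<1$, and
\emph{one-sided} otherwise. The output concurrence is denoted by $C'$.

If $\eta\le1/3$, every output is separable (see also
Ref.~\cite{LamiHuber2016}). Indeed, by convexity and covariance it is enough to
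consider inputs $\cos\theta|00\rangle+\sin\theta|11\rangle$. The output has
positive partial transpose, and so is separable \cite{Horodecki1996}, when
\begin{equation}
(1-\eta)^2\ge(\eta_A-\eta_B)^2\cos^22\theta+4\eta^2\sin^22\theta.
\end{equation}
This holds because Eq.~\eqref{eq:probabilities} gives
$|\eta_A-\eta_B|\le1-\eta$, while $2|\eta|\le1-\eta$ for $-1\le\eta\le1/3$.

For $\eta\ge1/3$, define
\begin{equation}
\begin{gathered}
m=1/\eta,\qquad p=\eta_B/\eta,\qquad q=\eta_A/\eta,\\
u=p-1,\qquad v=q-1,\qquad w=m-p-q+1.
\end{gathered}
\end{equation}
The output, rescaled to have trace $m$, is
\begin{equation}
\hat\rho=\rho+u\,\frac I2\otimes\rho_B+v\,\rho_A\otimes\frac I2
+w\,\frac{I_4}{4},
\label{eq:rhohat}
\end{equation}
and nonnegativity of the probabilities \eqref{eq:probabilities} reads
\begin{equation}
w\ge0,\qquad u\ge-w/4,\qquad v\ge-w/4.
\label{eq:CP}
\end{equation}
Thus $u$ and $v$ can be negative. The noise is two-sided exactly when $w>0$, or
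$w=0$ and $u,v>0$. Since $w/2\le m-1\le2$, we have $p,q\ge0$, with strict
inequalities if $\eta>1/3$.

With $\tilde\rho_i=I-\rho_i$, Eq.~\eqref{eq:rhohat} becomes
\begin{equation}
\begin{split}
\hat\rho=\rho&+\Big[\Big(v+\frac w4\Big)\rho_A+\frac w4\tilde\rho_A\Big]
\otimes\frac I2\\
&+\frac I2\otimes\Big[\Big(u+\frac w4\Big)\rho_B+\frac w4\tilde\rho_B\Big].
\end{split}
\label{eq:positive}
\end{equation}
All coefficients are nonnegative, and $\tau_A,\tau_B>0$. Hence $\hat\rho-\rho$
is positive definite for two-sided noise.

We next recall the Lorentz normal form. For a two-qubit operator
$\varrho\succeq0$, not necessarily normalized, let
$S_{\alpha\beta}(\varrho)=\Tr(\varrho\,\sigma_\alpha\otimes\sigma_\beta)$ with
$\alpha,\beta=0,\dots,3$. Put $g=\diag(1,-1,-1,-1)$ and $n=(1,0,0,0)^T$. We use
the following facts, with $C$ extended homogeneously.

(i) If $\varrho\succ0$, there are $L_A,L_B\in SO^+(1,3)$ such that
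\begin{equation}
S(\varrho)=L_A\diag(s_0,-s_1,-s_2,-s_3)L_B^T,
\label{eq:normalform}
\end{equation}
with $s_0>s_1\ge s_2\ge|s_3|$, and
\begin{equation}
2C(\varrho)=\max\{0,s_1+s_2+s_3-s_0\}.
\label{eq:concurrence}
\end{equation}
If $\varrho$ is also entangled, then $s_3>0$ \cite{VDD2001,VDD2002}. The
$s_\alpha^2$ are the eigenvalues of $gS^TgS$, and $\det S=-s_0s_1s_2s_3$.
These relations and Eq.~\eqref{eq:concurrence} extend to singular $\varrho$ by
continuity.

(ii) For every $L\in SO^+(1,3)$,
\begin{equation}
2C(\varrho)\ge-\Tr[L^TS(\varrho)].
\label{eq:variational}
\end{equation}
For entangled $\varrho\succ0$, equality holds at $L=L_A^{-T}L_B^{-1}$
\cite{VDD2002}.

(iii) The value $s_0$ is the sum of the four Wootters roots, which is the
concurrence of assistance \cite{Laustsen2003}. It is concave and homogeneous,
hence superadditive, and $s_0\le\Tr\varrho$. For the initial pair,
$s_0(\rho)^2=a^2+t$.

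We write $S=S(\rho)$ and $\hat S=S(\hat\rho)$. Unless another argument is
shown, the $s_\alpha$ refer to $\hat\rho$.

\section{Invariant deformation and covariant ordering}
\label{sec:ordering}

The channel enters through the combinations
\begin{equation}
\begin{aligned}
\epsilon&=m-pq=w-uv,\qquad \delta=\epsilon/(pq),\\
\Omega&=(p^2-1)(q^2-1),\\
\phi&=\Omega+(1+pq)\epsilon=(p+q)uv+(1+pq)w,\\
\chi&=\min\{\phi,\phi+2\epsilon\},
\end{aligned}
\label{eq:combinations}
\end{equation}
where $\delta$ is used only for $\eta>1/3$. With $\mu=z^2$, define
\begin{align}
P(\mu)&=(\mu-a^2)(\mu-a^2-t),
\label{eq:P}\\
\Gamma&=\begin{pmatrix}z(\mu+c^2-a^2)&\mu+d\\
\mu+d&z(\mu+b^2-a^2)\end{pmatrix},
\label{eq:Gamma}\\
\Delta&=\begin{pmatrix}z(1-p^{-2})&\delta\\
\delta&z(1-q^{-2})\end{pmatrix}.
\end{align}
Only $d$ varies along the fiber.

\begin{lemma}[Invariant deformation]
\label{lem:deformation}
Let $\eta>1/3$ and $F(\mu)=\prod_\alpha(\mu-s_\alpha^2)$. Then
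\begin{align}
F(\mu)&=p^2q^2\det[P(\mu)I-\Delta\Gamma],
\label{eq:F}\\
\det\hat S&=\epsilon d-pq\,a^2(a^2+t).
\label{eq:detS}
\end{align}
In particular, $\partial_UF=-2G$, where
\begin{equation}
\begin{split}
G(\mu)&=p^2q^2\,[\delta P(\mu)+\Gamma_{12}\det\Delta]\\
&=pq\,\epsilon P(\mu)+(\Omega\mu-\epsilon^2)(\mu+d).
\end{split}
\label{eq:G}
\end{equation}
Wherever $\hat\rho$ is positive definite and entangled, $e_1=2C(\hat\rho)$ is
differentiable in $U$, and
\begin{equation}
-\Pi_+\,\partial_Ue_1
=\phi+\epsilon\,\frac{e_1}{s_0}+\frac{e_1\,G(s_0^2)}{s_0^2\,\Pi_-}.
\label{eq:derivative}
\end{equation}
Here $\Pi_+=\prod_{1\le i<j\le3}(s_i+s_j)$ and
$\Pi_-=\prod_{i=1}^3(s_0-s_i)$ are positive.
\end{lemma}

Equations~\eqref{eq:F} and \eqref{eq:detS} are proved in
Appendix~\ref{app:reduction}, and Eq.~\eqref{eq:derivative} in
Appendix~\ref{app:derivative}. The next lemma controls the signs in
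Eq.~\eqref{eq:derivative}.

\begin{lemma}[Positivity]
\label{lem:sign}
For two-sided noise with $\eta\ge1/3$, we have $\chi>0$. If the output is also
entangled, then $G(s_0^2)>0$.
\end{lemma}

\begin{proof}
If $uv\ge0$, the last expression for $\phi$ in Eq.~\eqref{eq:combinations} is
positive. Otherwise we may assume $u<0<v$. Then $w\ge4|u|$, so
$3\ge m\ge3+q-3p$. This gives $q\le3p$ and $(p+q)v\le4pq$, whence
\begin{equation}
\phi\ge|u|\,[4+4pq-(p+q)v]\ge4|u|>0.
\end{equation}
If $\epsilon<0$, then $uv>w$. The numbers $u,v$ cannot both be negative, since
that would give $uv\le w^2/16\le w$. So both are positive, and
\begin{equation}
\phi+2\epsilon=(u+v)uv+(3+pq)w>0.
\end{equation}
Thus $\chi>0$.

Now let $\hat\rho$ be entangled, so that $\eta>1/3$, and evaluate everything at
$z=s_0$. By Eq.~\eqref{eq:positive} and fact (iii),
\begin{equation}
M\equiv s_0^2-a^2-t>0.
\label{eq:M}
\end{equation}
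Hence $P>0$, and by Eq.~\eqref{eq:detbound} all entries of $\Gamma$ are
positive. Put $Z=\Delta\Gamma$. Appendix~\ref{app:reduction} constructs a
vector $\bm\xi$ with positive entries such that
\begin{equation}
Z^T\bm\xi=\Gamma\Delta\bm\xi=P\bm\xi,
\label{eq:eigenvector}
\end{equation}
and Appendix~\ref{app:offdiagonal} proves that
\begin{equation}
Z_{12}>0,\qquad Z_{21}>0.
\label{eq:Zpositive}
\end{equation}

The vector $\bm\omega=\Delta\bm\xi$ satisfies $Z\bm\omega=P\bm\omega$. The
first components of the two eigenvalue equations are
\begin{equation}
(P-Z_{11})\xi_1=Z_{21}\xi_2,\qquad
(P-Z_{11})\omega_1=Z_{12}\omega_2.
\end{equation}
Therefore $Z_{21}\xi_2\omega_1=Z_{12}\xi_1\omega_2$, and $\omega_1,\omega_2$
have the same sign. That sign is positive, because
$\Gamma\bm\omega=P\bm\xi$. Finally,
\begin{equation}
\frac{G(s_0^2)}{p^2q^2}
=\delta(P-Z_{11})+\Delta_{11}Z_{21}
=\frac{Z_{21}\omega_1}{\xi_1}>0.
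\end{equation}
\end{proof}

Since $\partial_Us_0=G(s_0^2)/[s_0F'(s_0^2)]$ and $F'(s_0^2)>0$, the second
assertion says that the concurrence of assistance increases with $\kappa$. The
concurrence moves in the opposite direction.

\begin{theorem}[Covariant ordering]
\label{thm:main}
Consider two pure three-qubit states with equal $\bm E$ and with
$\kappa_1<\kappa_2$. After any LU-covariant channel,
\begin{equation}
C'_{ij}(\kappa_1)\ge C'_{ij}(\kappa_2),\qquad ij=AB,AC,BC.
\label{eq:ordering}
\end{equation}
If the noise on the pair is one-sided, equality holds. If it is two-sided and
$C'_{ij}(\kappa_2)>0$, then
\begin{equation}
C'_{ij}(\kappa_1)-C'_{ij}(\kappa_2)
\ge\frac{\eta^4\chi}{12}\,(\kappa_2-\kappa_1)>0,
\label{eq:gap}
\end{equation}
where $\eta$ and $\chi$ are the channel parameters of that pair.
\end{theorem}

\begin{proof}
For $\eta\le1/3$ both concurrences vanish, so let $\eta>1/3$. By fact (i) and
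Lemma~\ref{lem:deformation}, $C'$ is a single-valued, continuous function of
$\kappa$ on the fiber. One-sided noise has $\epsilon=\Omega=0$. Then neither
$F$ nor $\det\hat S$ depends on $U$, and $C'$ is constant.

For two-sided noise, $\hat\rho\succ0$. At an entangled point we have
$0<e_1<2s_0$, so $\phi+\epsilon e_1/s_0\ge\chi$. Also
$\Pi_+\le8s_0^3\le8m^3$. Equation~\eqref{eq:derivative} and
Lemma~\ref{lem:sign} give $\partial_Ue_1\le-\chi/(8m^3)$. Using $C'=\eta e_1/2$
and $\partial_\kappa=\frac43\partial_U$, we get
\begin{equation}
\partial_\kappa C'\le-\eta^4\chi/12<0
\qquad\text{wherever }C'>0.
\label{eq:slope}
\end{equation}

If $C'(\kappa_2)=0$, there is nothing more to prove. Otherwise, take the
maximal subinterval of $[\kappa_1,\kappa_2]$ that contains $\kappa_2$ and on
which $C'>0$. There $C'\ge C'(\kappa_2)$ by Eq.~\eqref{eq:slope}. By continuity
the subinterval is all of $[\kappa_1,\kappa_2]$, and the mean value theorem
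gives Eq.~\eqref{eq:gap}.
\end{proof}

\section{Dynamical consequences}
\label{sec:consequences}

For independent depolarizing channels of arbitrary strengths, $\epsilon=0$ and
\begin{equation}
\eta^4\chi=\eta_A^2\eta_B^2(1-\eta_A^2)(1-\eta_B^2).
\end{equation}
The ordering therefore survives unequal strengths, and
$\eta_A=\eta_B=\eta_C$ recovers Theorem~1 of Ref.~\cite{SongOrdering}. For
every covariant channel, the lower end of the fiber maximizes all three output
concurrences at once, and with them the entanglements of formation.

Any three-qubit channel becomes covariant if a Haar-random local unitary is
applied before it and undone after it. Theorem~\ref{thm:main} thus covers
arbitrary noise under this local twirl. Covariant channels are closed under
composition, so it also covers mixed initial states such as
$x|\psi\rangle\langle\psi|+(1-x)I_8/8$, when these are compared at equal $x$
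through the invariants of $|\psi\rangle$.

Correlated noise also gives access to a second entanglement measure. Let
$N'=2\max\{0,-\lambda_{\min}\}$ be the output negativity of a pair, where
$\lambda_{\min}$ is the least eigenvalue of its partial transpose.

\begin{corollary}[Negativity and sudden death]
\label{cor:negativity}
Take two states as in Theorem~\ref{thm:main}, and any pair.

(a) For every LU-covariant channel, $N'(\kappa_1)\ge N'(\kappa_2)$. The
inequality is strict if $N'(\kappa_1)>0$, even for one-sided noise or no noise.

(b) Along any continuous path of covariant channels starting at the identity,
the first time $\vartheta$ at which the pair is separable satisfies
$\vartheta(\kappa_1)\ge\vartheta(\kappa_2)$. The inequality is strict if
$\vartheta(\kappa_2)$ is finite and the noise at that time is two-sided.
\end{corollary}

\begin{proof}
(a) We may assume $N'(\kappa_2)>0$. The operator $\hat\rho+\lambda I_4/4$ is
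entangled exactly when $\lambda<2mN'$. For $\lambda>0$ it is the rescaled
output of a two-sided covariant channel, with $w$ replaced by $w+\lambda$.
Hence Eq.~\eqref{eq:gap} holds for this channel whenever
$0<\lambda<\lambda_2\equiv2mN'(\kappa_2)$. Let $\lambda\uparrow\lambda_2$. The
limiting channel is two-sided and has $\eta\ge1/3$, so the right-hand side of
Eq.~\eqref{eq:gap} has a positive limit by Lemma~\ref{lem:sign}. The operator
belonging to $\kappa_1$ is therefore entangled at $\lambda_2$, which means
$2mN'(\kappa_1)>\lambda_2$.

(b) Before time $\vartheta(\kappa_2)$, Eq.~\eqref{eq:ordering} gives
$C'(\kappa_1)>0$. If the noise at $\vartheta(\kappa_2)$ is two-sided, the same
limit in Eq.~\eqref{eq:gap} gives $C'(\kappa_1)>0$ at that time, and hence
slightly later.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We now examine the limits of the ordering, first for other channels and then
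for Bell nonlocality.

\begin{theorem}[Necessity of covariance]
\label{thm:converse}
Let $\Phi_A,\Phi_B$ be nonunitary qubit channels such that
$\Phi_A\otimes\Phi_B$ has an entangled output. Then
Eq.~\eqref{eq:ordering} holds for the pair $AB$, for all pure states with equal
$\bm E$ and $\kappa_1<\kappa_2$, if and only if each of $\Phi_A,\Phi_B$ is a
depolarizing channel, $\bm r\mapsto\eta_i\bm r$, followed by a unitary.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. For necessity, write
$f(\varrho)=C[(\Phi_A\otimes\Phi_B)(\varrho)]$.

The five invariants $(\bm E,\kappa)$ are functionally independent
\cite{Sudbery2001}, so they define a submersion on a dense set of pure states.
Each state $\psi$ in that set is a limit of states $\psi_l$ with the same
$\bm E$ and larger $\kappa$. For any local unitary $V$, the assumed ordering
gives $f(V\rho V^\dagger)\ge f(\rho_l)\to f(\rho)$, where $\rho_l$ and $\rho$
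are the $AB$ marginals. By continuity, and by using $V^{-1}$ as well, $f$ is LU
invariant on all positive operators of rank at most two.

Neither channel is unitary or constant, so each maps some pure state to a
mixed state. The output determinant is therefore a nonzero analytic function
of a pure two-qubit input. By convexity, $f>0$ on a nonempty open set of pure
inputs. We can thus choose a pure $\varrho_0$ whose output is positive definite
and entangled.

The channels act as $S\mapsto\Theta_AS\Theta_B^T$, where
\begin{equation}
\Theta_i=\begin{pmatrix}1&0\\ \bm c_i&X_i\end{pmatrix}.
\end{equation}
Both matrices are invertible, because the output of $\varrho_0$ has $s_3>0$.
The concurrence is differentiable at that output
(Appendix~\ref{app:derivative}). By fact (ii), the gradient of $-2f$ with
respect to $S$ at $\varrho_0$ is $\Theta_A^TL\Theta_B$ for some Lorentz matrix
$L$. If qubit $A$ of $\varrho_0$ is turned by a small rotation $O$, regarded as
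a $4\times4$ matrix, the gradient is likewise $\Theta_A^TL_O\Theta_B$.

Apply LU invariance to $\varrho_0+x\varrho_1$, with $\varrho_1$ pure, and
differentiate at $x=0^+$. Pure states span the operator space, so
$\Theta_A^TL_O\Theta_B=O\,\Theta_A^TL\Theta_B$. Cancelling $\Theta_B$ and using
$LgL^T=L_OgL_O^T=g$ gives
\begin{equation}
\Theta_A^Tg\Theta_A=O\,\Theta_A^Tg\Theta_A\,O^T.
\end{equation}
Small rotations generate $SO(3)$, so $X_A^T\bm c_A=0$ and $X_A^TX_A\propto I$.
Since $X_A$ is invertible, $\bm c_A=0$ and $X_A$ is a real multiple of a
rotation. The same argument applies to $B$.
\end{proof}

Dephasing, amplitude damping, and anisotropic Pauli noise on both qubits thus
admit no Kempe ordering valid for all local orientations, unless they destroy
all entanglement or are depolarizing up to a unitary.

For Bell nonlocality the ordering fails even without noise. After a covariant
channel, the largest CHSH value of a pair is \cite{Horodecki1995}
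\begin{equation}
\mathcal B_{ij}=2|\eta_{ij}|\sqrt{t_1^2+t_2^2},
\end{equation}
where $t_1\ge t_2\ge t_3$ are the singular values of $T^{ij}$.

\begin{theorem}[CHSH turning point]
\label{thm:chsh}
Let $\kappa_*=\min_i\Tr\rho_i^3$, which is fixed by $\bm E$. For every pair
with $\eta_{ij}\ne0$, $\mathcal B_{ij}$ is strictly increasing in $\kappa$ on
the part of the fiber with $\kappa\le\kappa_*$, and strictly decreasing on the
part with $\kappa\ge\kappa_*$.
\end{theorem}

\begin{proof}
Let $R_*=\min_iR_i$, so that $\kappa=\kappa_*$ corresponds to $U=R_*$.
Appendix~\ref{app:reduction} shows that $\det(\mu-T^TT)=\det\Gamma$. For the
pair $ij$, put $x=\mu-R_k+R_*$. The characteristic equation becomes
\begin{equation}
\prod_{l=A,B,C}(x+R_l-R_*)=(x+U-R_*)^2.
\label{eq:cubic}
\end{equation}
It is the same for all pairs, in agreement with Ref.~\cite{ChengHall2017}. Its
roots are nonnegative, since $x=\mu$ for a pair with $R_k=R_*$. If $x_3$ is the
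least root, Eq.~\eqref{eq:static} gives
\begin{equation}
t_1^2+t_2^2=1+R_k+R_*-R_i-R_j-x_3.
\label{eq:horodecki}
\end{equation}

For $x\ge0$, let $H(x)$ be the square root of the left-hand side of
Eq.~\eqref{eq:cubic}. It is continuous and increasing, with $H(0)=0$. If
$U\le R_*$, then $x_3$ is the unique solution of $H(x)+x=R_*-U$, and it
decreases strictly with $U$. If $U\ge R_*$, then $x_3$ is the first point at
which $H(x)-x$ reaches $U-R_*$. By the intermediate value theorem, it increases
strictly with $U$. Equation~\eqref{eq:horodecki} completes the proof.
\end{proof}

The turning point is at $\nu=\min\{a^2,b^2,c^2\}$. It lies inside the fiber,
for instance, when $\bm E=(\frac13,\frac13,\frac1{20},\frac12)$.

A larger $\kappa$ can even create a Bell violation. Take
\begin{equation}
a^2=0.044,\qquad b^2=c^2=0.024,\qquad t=1/2,
\end{equation}
with no noise. The fiber is $|\nu|\le abc$. For the pair $AB$ we have
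$t_1^2+t_2^2=1.02-x_3$, where
\begin{equation}
x_3\big(1+\sqrt{x_3+0.02}\big)=0.024-\nu.
\end{equation}
At $\nu=0$ the solution is exactly $x_3=0.02$. The pair therefore violates the
CHSH inequality precisely on the upper half of the fiber, $\nu>0$, where its
negativity is smaller and its concurrence is less robust.

The optimal values of the two- and three-setting linear steering inequalities
are $|\eta_{ij}|(t_1^2+t_2^2)^{1/2}$ and $|\eta_{ij}|\,\|T^{ij}\|_F$
\cite{CostaAngelo2016}. The first follows Theorem~\ref{thm:chsh}. The second is
constant on the fiber by Eq.~\eqref{eq:static}.

\section{Conclusion}
\label{sec:conclusion}

At fixed pairwise concurrences and three-tangle, lowering the Kempe invariant
never reduces the concurrence or the negativity that a pair retains after an
LU-covariant channel. Neither equal strengths nor independence of the noise is
needed. Covariance itself cannot be dropped for independent noise, and the
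CHSH value obeys a different law, with a turning point at
$\kappa=\min_i\Tr\rho_i^3$.

We have not treated mixed initial states other than covariant images of pure
ones, or steering with unrestricted measurements. It also remains open whether
some ordering holds for a noncovariant channel when each input is given its
best or worst local orientation.

\appendix

\section{Reduction to a two-by-two determinant}
\label{app:reduction}

We first prove Eq.~\eqref{eq:detbound} for $AB$. Put $a_+=\sqrt{a^2+t}>a$.
Since $d=\nu-a^2$ and $\nu\ge-t$, we have $d\ge-a_+^2$.
Equation~\eqref{eq:fiber} and the Cauchy-Schwarz inequality give
$abc+t\ge Q\ge a_+(bc+t)$. Hence $bc(a_+-a)\le t=a_+^2-a^2$, or $bc\le a_++a$.
It follows that $d\le abc-a^2\le aa_+\le a_+^2$.

Next, a state with $t>0$ belongs to the GHZ class \cite{Dur2000}. Filters of
unit determinant on $A$ and $B$ bring it to the form
$|00\rangle|\gamma_0\rangle+|11\rangle|\gamma_1\rangle$, with
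$\|\gamma_0\|=\|\gamma_1\|$ and $\langle\gamma_0|\gamma_1\rangle\ge0$. Such
filters act on $S$ by Lorentz transformations and preserve $C$ and $s_0$. The
filtered matrix is therefore $\diag(a_+,a,-a,a_+)$. Thus $\det S=-a^2a_+^2$,
and both $gSgS^T$ and $gS^TgS$ have characteristic polynomial $P^2$ and are
annihilated by $P$. This double degeneracy is known
\cite{VDD2002,UshaDevi2023}.

Introduce the $8\times8$ matrices
\begin{equation}
\mathcal K=\begin{pmatrix}-zg&S\\S^T&-zg\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}0&gS\\gS^T&0\end{pmatrix},
\end{equation}
and define $\hat{\mathcal K}$ in the same way from $\hat S$. A Schur complement
gives $\det\mathcal K=P(\mu)^2$ and $\det\hat{\mathcal K}=F(\mu)$. Since
$\mathcal K=(g\oplus g)(\mathcal A-z)$ and $P(\mathcal A^2)=0$,
\begin{equation}
\mathcal K^{-1}
=-\frac{(\mathcal A+z)(\mathcal A^2+\mu-2a^2-t)}{P(\mu)}\,(g\oplus g).
\end{equation}
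Let $\mathcal E=n\oplus n$ be the $8\times2$ matrix that selects the two time
components. Direct multiplication gives
\begin{equation}
\begin{gathered}
(SgS^T)_{00}=\tau_B,\qquad(S^TgS)_{00}=\tau_A,\\
(SgS^TgS)_{00}=1-R_A-R_B+U.
\end{gathered}
\end{equation}
Because $1-R_A-R_B-2a^2-t=-R_C$, we obtain
\begin{equation}
\mathcal E^T\mathcal K^{-1}\mathcal E=-\Gamma/P(\mu).
\label{eq:green}
\end{equation}
Deleting the two time rows and columns from $\mathcal K$ leaves a matrix of
determinant $\det(\mu-T^TT)$. Jacobi's identity for complementary minors then
gives $\det\Gamma=\det(\mu-T^TT)$.

With $D_p=\diag(p,1,1,1)$ and $\mathcal D=D_p\oplus D_q$, the noise takes the
form
\begin{equation}
\hat S=D_p(S+\delta\,nn^T)D_q,\quad
\hat{\mathcal K}=\mathcal D(\mathcal K+\mathcal E\Delta\mathcal E^T)\mathcal D.
\label{eq:perturbation}
\end{equation}
The first relation gives $\det\hat S=pq(\det S+\delta d)$, which is
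Eq.~\eqref{eq:detS}. The second, with Eq.~\eqref{eq:green} and the matrix
determinant lemma, gives $F=p^2q^2P^2\det(I-\Delta\Gamma/P)$. This is
Eq.~\eqref{eq:F}, which extends to $P=0$ by continuity. Expanding it as
$p^2q^2(P^2-P\Tr\Delta\Gamma+\det\Delta\det\Gamma)$ and differentiating in $d$
yields Eq.~\eqref{eq:G}.

Finally, suppose $\hat\rho\succ0$ and $P(s_0^2)\ne0$. In the normal form
\eqref{eq:normalform} of $\hat S$, put $x=L_A^{-T}n$ and $y=L_B^{-T}n$. Then
$x_0,y_0\ge1$, $\hat Sy=s_0gx$, and $\hat S^Tx=s_0gy$. So $\hat{\mathcal K}$
annihilates $(x,y)$ at $z=s_0$. Put $\Psi=\mathcal D(x,y)$ and
$\bm\xi=\mathcal E^T\Psi=(px_0,qy_0)^T$. By Eq.~\eqref{eq:perturbation},
$\mathcal K\Psi=-\mathcal E\Delta\bm\xi$. Applying
$\mathcal E^T\mathcal K^{-1}$ proves Eq.~\eqref{eq:eigenvector}.

\section{Derivative of the concurrence}
\label{app:derivative}

Let $\hat\rho$ be positive definite and entangled. Let $e_1,\dots,e_4$ be the
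elementary symmetric polynomials of $(-s_0,s_1,s_2,s_3)$. Then
$e_1=2C(\hat\rho)$, $e_4=\det\hat S$, and
\begin{equation}
F(\mu)=(\mu^2+e_2\mu+e_4)^2-\mu(e_1\mu+e_3)^2.
\label{eq:Fsymmetric}
\end{equation}
At given $e_4$, the Jacobian determinant of the coefficients of
$\mu^3,\mu^2,\mu$ with respect to $(e_1,e_2,e_3)$ is $8\mathcal H$, where
\begin{equation}
\mathcal H=e_1e_2e_3-e_3^2-e_1^2e_4=-\Pi_+\Pi_-\ne0.
\end{equation}
Here we used the classical identity that expresses $\mathcal H$ as the product
of the six pairwise sums of the variables. The $e_j$ are continuous, so by the
implicit function theorem they are smooth functions of the coefficients of $F$
and of $\det\hat S$. This argument applies at any positive definite entangled
two-qubit operator, and does not require distinct $s_1,s_2,s_3$.

Write $G=G_2\mu^2+G_1\mu+G_0$, and denote $\partial_U$ by a dot.
Equations~\eqref{eq:detS} and \eqref{eq:G} give
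\begin{equation}
\dot e_4=\epsilon,\qquad G_2+\epsilon=\phi,\qquad G_0=-\epsilon e_4.
\end{equation}
Comparing coefficients in $\dot F=-2G$, we find
\begin{align}
\dot e_2&=e_1\dot e_1,\\
e_2\dot e_2+\epsilon-e_1\dot e_3-e_3\dot e_1&=-G_2,\\
e_4\dot e_2+\epsilon e_2-e_3\dot e_3&=-G_1.
\end{align}
Elimination of $\dot e_2$ and $\dot e_3$ leaves
\begin{equation}
\mathcal H\dot e_1=-\phi e_3+e_1(G_1+\epsilon e_2).
\label{eq:eliminated}
\end{equation}
Expanding the definitions shows that
\begin{equation}
-e_3=s_0^2e_1+\Pi_-,\qquad s_0^4+e_2s_0^2+e_4=s_0\Pi_-.
\end{equation}
The right-hand side of Eq.~\eqref{eq:eliminated} is therefore
\begin{equation}
\begin{split}
&\phi\,\Pi_-+\frac{e_1}{s_0^2}
\big[G_2s_0^4+G_1s_0^2+\epsilon(s_0^4+e_2s_0^2)\big]\\
&\qquad=\phi\,\Pi_-+\frac{e_1}{s_0^2}\big[G(s_0^2)+\epsilon s_0\Pi_-\big].
\end{split}
\end{equation}
Division by $\Pi_-$ gives Eq.~\eqref{eq:derivative}.

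\section{Positivity of the off-diagonal entries}
\label{app:offdiagonal}

We prove Eq.~\eqref{eq:Zpositive} for two-sided noise and an entangled output.
Exchanging $A$ and $B$ exchanges $Z_{12}$ and $Z_{21}$, so it suffices to treat
$Z_{12}$. Put $\beta=b^2+t=\tau_A-a^2$. At $z=s_0$ we have
$\Gamma_{22}=s_0(M+\beta)$ and $\Gamma_{12}=M+\beta+\det T^{AC}$. Hence
\begin{equation}
\frac{p^2q}{s_0}Z_{12}=(pm-q)(M+\beta)+q(p^2-1)\det T^{AC}.
\end{equation}
By Eq.~\eqref{eq:detbound}, it is enough to show that
\begin{equation}
(pm-q)(M+\beta)>q\,|p^2-1|\,\beta.
\label{eq:target}
\end{equation}

We need two estimates. The first is that, for $\lambda\ge0$,
\begin{equation}
s_0\Big(\rho+\lambda\rho_A\otimes\frac I2\Big)^2
\ge a^2+t+\lambda(2+\lambda)\tau_A.
\label{eq:onesided}
\end{equation}
For this operator, Eq.~\eqref{eq:perturbation} holds with $p=1$, $q=1+\lambda$,
and $\delta=0$. Its polynomial $F$ thus contains the factor
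\begin{equation}
P(\mu)-(1-q^{-2})\,\mu\,(\mu+b^2-a^2).
\end{equation}
This quadratic has leading coefficient $q^{-2}>0$. At
$\mu=a^2+t+(q^2-1)\tau_A$ it equals $-(1-q^{-2})a^2b^2\le0$. It therefore has a
root at least this large, which proves Eq.~\eqref{eq:onesided}.

The second estimate concerns $\varrho=\rho_A\otimes I/2$ or
$\tilde\rho_A\otimes I/2$, for which $S(\varrho)=(1,\pm\bm r_A)^Tn^T$. For every
$L\in SO^+(1,3)$,
\begin{equation}
s_0(\varrho)=\sqrt{\tau_A},\qquad\Tr[L^TS(\varrho)]\ge\sqrt{\tau_A}.
\label{eq:product}
\end{equation}
The inequality is the reversed Cauchy-Schwarz inequality for future timelike
vectors. The same holds with $A$ and $B$ exchanged.

\textit{Case 1: $p\ge1$.} Here $u\ge0$ and the noise is two-sided, so
\begin{equation}
pm-q=p^2-1+w+u(v+w)>p^2-1.
\end{equation}
It remains to check $M+\beta\ge q\beta$. For $q\le1$ this follows from $M>0$.
For $q>1$ we have $\hat\rho\succeq\rho+v\rho_A\otimes I/2$. Superadditivity and
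Eq.~\eqref{eq:onesided} then give $M\ge(q^2-1)\tau_A\ge(q-1)\beta$.

In the remaining cases put $h=1-p\in(0,1)$. Then $w\ge4h$ by Eq.~\eqref{eq:CP}.

\textit{Case 2: $q\le p<1$.} Since $m-1\ge w/2\ge2h$,
\begin{equation}
pm-q\ge p(m-1)\ge2ph>q(1-p^2).
\end{equation}
Equation~\eqref{eq:target} follows from $M>0$.

\textit{Case 3: $p<1$ and $q>p$.} Put $\lambda=q-p>0$ and $k=2-2h-\lambda$.
Equation~\eqref{eq:rhohat} can be written as
\begin{equation}
\begin{split}
\hat\rho=\rho&+(\lambda\rho_A+h\tilde\rho_A)\otimes\frac I2\\
&+h\,\frac I2\otimes\tilde\rho_B+(w-4h)\frac{I_4}4.
\end{split}
\label{eq:case3}
\end{equation}
Taking the trace gives $m\ge3-k$. Hence $k>0$ and
\begin{equation}
pm-q\ge hk.
\label{eq:hk}
\end{equation}

We now use entanglement. Choose $L$ that gives equality in
Eq.~\eqref{eq:variational} for $\hat\rho$. Apply Eq.~\eqref{eq:variational} to
$\rho$ and Eq.~\eqref{eq:product} to the product terms in
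Eq.~\eqref{eq:case3}. The last term has $\Tr[L^TS(I_4/4)]=L_{00}>0$. Since
$\sqrt{\tau_B}\ge a$,
\begin{equation}
0<2C(\hat\rho)\le(2-h)a-(\lambda+h)\sqrt{\tau_A}.
\end{equation}
Consequently,
\begin{equation}
\beta=\tau_A-a^2<\frac{k(2+\lambda)}{(2-h)^2}\,\tau_A.
\label{eq:betabound}
\end{equation}

On the other hand, superadditivity and
Eqs.~\eqref{eq:onesided}--\eqref{eq:product} give
\begin{equation}
s_0\ge\sqrt{a^2+t+\lambda(2+\lambda)\tau_A}+h\sqrt{\tau_A}.
\end{equation}
The first square root is at least $\lambda\sqrt{\tau_A}$, so
$M\ge\lambda(2+\lambda+2h)\tau_A$. Combining this with
Eq.~\eqref{eq:betabound} and $2+\lambda<2(2-h)$, we get
\begin{equation}
\frac{kM}{\beta}
>\lambda(2-h)^2\Big(1+\frac{2h}{2+\lambda}\Big)
>2\lambda(2-h).
\end{equation}
Finally,
\begin{equation}
q(2-h)-k=\lambda(3-h)-h(1-h)<2\lambda(2-h).
\end{equation}
Thus $k(M+\beta)>q(2-h)\beta$. Multiplying by $h$, and using Eq.~\eqref{eq:hk}
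and $h(2-h)=1-p^2$, proves Eq.~\eqref{eq:target}.

\end{document}
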